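\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dee}{\,\mathrm{d}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Local minima of the Wannier spread for non-periodic systems]{Local minima of the Wannier spread for non-periodic systems: exponential localization in two dimensions and its failure in three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wannier functions are usually computed by minimizing the Foster--Boys or Marzari--Vanderbilt spread. This functional is not convex, and it controls only second moments. We consider insulators with no periodicity. In two dimensions we prove that every local minimum of the spread, and indeed every critical point with non-negative second variation, is exponentially localized, with constants depending only on the decay of the Fermi projector. It follows that, for a gapped finite sample of any size and shape, steepest descent from almost every initial basis converges to exponentially localized Wannier functions. The theorem also holds for infinite systems, among bases with bounded spreads. On the lattice $\Z^2$, such a local minimum exists exactly when the Chern number vanishes. In three dimensions the conclusion is false even for global minima: we construct insulators which have uniformly exponentially localized bases, but whose maximally localized Wannier functions have unbounded fourth moments.
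\end{abstract}

\maketitle

\section{Introduction}

For independent electrons, the ground state of an insulator is encoded in the Fermi projector $P$ of the single-particle Hamiltonian. Orthonormal bases of $\range(P)$ made of localized functions are called generalized Wannier bases. They are used to describe chemical bonding and polarization, to derive tight-binding models, and to reduce the cost of electronic structure calculations \cite{Review}. There are two basic questions about them: when do exponentially localized bases exist, and how can one be found?

Much is known about the first question.
\begin{itemize}
\item For crystals in dimension at most three, the only obstructions are the Chern numbers \cite{BPCMM,MPPT}.
\item In one dimension, with or without periodicity, the eigenfunctions of the projected position operator $PXP$ are exponentially localized \cite{Kivelson,NN}.
\item In two dimensions without periodicity, Stubbs, Watson and Lu \cite{SWL} constructed such a basis whenever $PXP$ has uniform spectral gaps. Bols \cite{Bols} recently showed that on the lattice it is enough for the Chern number to vanish.
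\end{itemize}

In practice the second question is answered by a variational principle. Following Foster and Boys \cite{FB} and Marzari and Vanderbilt \cite{MV}, one minimizes the sum of the variances of the basis functions by a descent method. Two things can go wrong. First, a small variance does not imply exponential decay. Marzari and Vanderbilt conjectured that the minimizers decay exponentially nonetheless. Panati and Pisante \cite{PP} proved this for crystals in two dimensions, and for up to three bands in three dimensions, by an argument which rests on Bloch theory. Second, descent only finds a local minimum. The risk of a poorly localized local minimum is a main motivation for constructing good initial guesses \cite{CLPS}, and for methods which avoid optimization altogether \cite{SWL,IPP}.

In this work we prove that in two dimensions neither problem occurs. We assume no periodicity, no symmetry, and nothing about the spectrum of $PXP$. We then show that the first problem does occur in three dimensions.

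\subsection{Paper Organization}
Our results are stated in Section \ref{sec:idea}. Their limits are discussed in Section \ref{sec:outlook}, and earlier work in Section \ref{sec:previous}. Section \ref{sec:notation} fixes notation. Section \ref{sec:precise} gives the precise definitions and reduces the main theorem to five lemmas. Four of them are proved in Sections \ref{sec:EL}--\ref{sec:exp}. The remaining one, which is needed only for infinite systems, is proved in Appendix \ref{app:bounded}. Section \ref{sec:3d} treats three dimensions. Two consequences of the main theorem are proved in Appendices \ref{app:descent} and \ref{app:dichotomy}.

\subsection{The Foster--Boys--Marzari--Vanderbilt Idea and our Main Theorem} \label{sec:idea}
The center and the spread of a normalized function $w$ are
\[
 r(w)=\int x\,|w(x)|^2\dee x,\qquad \Omega(w)=\int |x-r(w)|^2|w(x)|^2\dee x .
\]
When $P$ has finite rank, the \emph{maximally localized Wannier functions} are the orthonormal bases $\{w_a\}$ of $\range(P)$ which minimize $\Omega=\sum_a\Omega(w_a)$. In one dimension these are the eigenbases of $PXP$. In higher dimensions the projected position operators do not commute, and minimizing $\Omega$ amounts to diagonalizing them simultaneously as well as possible in Hilbert--Schmidt norm.

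We call a basis with bounded spreads \emph{stable} if no rotation of finitely many of its elements lowers their total spread to first or second order. For a finite system every local minimum of $\Omega$ is stable.

\begin{theorem}[Main Theorem] \label{th:main}
Let $P$ be an orthogonal projector, of finite or infinite rank, on $L^2(\R^2;\C^m)$ or $\ell^2(\Z^2;\C^m)$, with
\[
 |P(x,x')|\le Ke^{-\gamma|x-x'|}
\]
(Definition \ref{def:P}). There is $\gamma'>0$, depending only on $K$ and $\gamma$, such that every stable basis $\{w_a\}$ of $\range(P)$ (Definition \ref{def:stable}) satisfies
\begin{equation} \label{eq:main}
 \int e^{\gamma'|x-r(w_a)|}\,|w_a(x)|^2\dee x\le 16\qquad\text{for all }a .
\end{equation}
If the $w_a$ are real, stability under real rotations is sufficient.
\end{theorem}

For finite systems the point is that $\gamma'$ does not depend on the size or shape of the sample, or on which local minimum was found. This gives a guarantee for descent which requires no initial guess. We identify the set of orthonormal bases of an $n$-dimensional space with $U(n)$, equipped with a bi-invariant metric and Haar measure.

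\begin{theorem} \label{th:descent}
Let $P$ be as in Theorem \ref{th:main} and of finite rank $n$. For every sufficiently small step size $\tau>0$, the steepest descent iteration $W\mapsto\exp_W(-\tau\nabla\Omega(W))$ on $U(n)$ converges from every initial basis. For almost every initial basis the limit satisfies \eqref{eq:main}. If $P$ is real, the same holds for real bases, with $O(n)$ in place of $U(n)$.
\end{theorem}

For infinite systems we obtain a variational form of the localization dichotomy of \cite{MPPT,MMP}, in which only bounded second moments are assumed. A basis $\{v_a\}$ is called exponentially localized if $\sup_a\int e^{\eta|x-y_a|}|v_a|^2\dee x<\infty$ for some $\eta>0$ and some points $y_a$.

\begin{theorem} \label{th:dichotomy}
For $P$ as in Theorem \ref{th:main} the following are equivalent.
\begin{enumerate}
\item $\range(P)$ has an exponentially localized orthonormal basis.
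\item $\range(P)$ has an orthonormal basis with bounded spreads, every finite subfamily of which minimizes the total spread among orthonormal bases of its span.
\item $\range(P)$ has a stable basis.
\end{enumerate}
On $\ell^2(\Z^2;\C^m)$ they hold if and only if the Chern number of $P$ is zero.
\end{theorem}

Thus in a lattice Chern insulator, any basis with bounded spreads can be improved by an arbitrarily small rotation of finitely many of its elements.

One might expect that, in three dimensions, at least the global minimizers are exponentially localized whenever some basis is. This non-periodic version of the Marzari--Vanderbilt conjecture is false.

\begin{theorem} \label{th:3d}
There are constants $K,\gamma>0$ and, for each $L\ge1$, a projector $P_L$ of rank $2L^3$ on $\ell^2(\{1,\dots,L\}^3;\C^4)$ with the following properties.
\begin{enumerate}
\item $|P_L(x,x')|\le Ke^{-\gamma|x-x'|}$, and $\range(P_L)$ has an orthonormal basis with $|v_a(x)|\le Ke^{-\gamma|x-y_a|}$ for some sites $y_a$.
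\item For any choice of global minimizers $\{w^L_a\}$ of $\Omega$,
\[
 \lim_{L\to\infty}\frac1{2L^3}\sum_a\sum_x|x-r(w^L_a)|^4\,|w^L_a(x)|^2=\infty .
\]
\end{enumerate}
\end{theorem}

We now describe the idea behind the main theorem. Write the matrix of $P(X_1+iX_2)P$ in the basis $\{w_a\}$ as $Z=N+\Phi$, where $N$ is its diagonal. The decay of $P$ bounds the self-commutator $F=[Z,Z^*]$. At a critical point $\Phi=[N,G]$ with $G$ Hermitian, so $G$ can itself be used to rotate the basis. Partition the basis into cells $q$ in any way. Let $G^{qq'}$ be the part of $G$ which joins two different cells, and let $\xi$ be the sum of these parts. For the quadratic form $Q$ which appears in the second variation we find the exact identity
\begin{equation} \label{eq:cutidentity}
 Q(\xi)+\sum_{\{q,q'\}}Q(G^{qq'})=-\tr(\xi F).
\end{equation}
At a stable basis every term on the left is non-negative, so each is controlled by $F$. We use \eqref{eq:cutidentity} twice, once with single functions as cells and once with a randomly shifted grid, and arrive at $\|\Phi\|\le C(1+\|\Phi\|)^{7/8}$. This bounds $\|\Phi\|$. Exponential decay then follows by exponentially tilting the Euler--Lagrange equation.

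\subsection{Outlook} \label{sec:outlook}
Three limits of our results should be kept in mind.

First, we treat the exact spread, on finite samples with open boundaries or on the whole plane, and all rotations of finitely many functions are allowed. The false minima observed in \cite{MV,CLPS} belong to a different problem, in which the spread is discretized on a mesh in the Brillouin zone and the basis is required to be periodic.

Second, Theorem \ref{th:descent} does not bound the number of iterations.

Third, the projectors of Theorem \ref{th:3d} break time-reversal symmetry. We do not know whether the minimizers are uniformly exponentially localized for real projectors in three dimensions.

\subsection{Previous Works on maximally localized Wannier functions} \label{sec:previous}
The closest result is that of Panati and Pisante \cite{PP}. They write the periodic functional as a perturbed Dirichlet energy for maps from the Brillouin torus to a unitary group, and apply the regularity theory of harmonic maps. In two dimensions they prove that every stationary point is analytic. This is a statement about one crystal and one stationary point. It gives no bound which is uniform over stationary points or over the size of the unit cell, and such uniformity is what disordered systems require. Without stability no such bound is possible. For example, let $P$ project onto the sites of a square of side $L$. The discrete plane waves all have the same center, so they form a critical point by \eqref{eq:variations} below, and their spreads are of order $L^2$. Minimization of the spread has long been applied to disordered materials \cite{SMVP}, but we know of no earlier proof of exponential decay in that setting beyond one dimension.

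Without periodicity, sufficiently fast algebraic decay of a basis implies that the Chern marker vanishes \cite{MMP}, and moments of any order above two suffice \cite{LS2}. Fast algebraic decay also implies that some other basis is exponentially localized \cite{LS1}. The link between Wannier bases and almost commuting matrices was developed by Hastings and Loring \cite{HL}, and the existence proof of \cite{Bols} uses Lin's theorem on such matrices. Our proof of Theorem \ref{th:main} uses neither Lin's theorem nor any existence result. We use \cite{Bols} only for the last sentence of Theorem \ref{th:dichotomy}.

Several ingredients come from elsewhere. In two dimensions, minimizing $\Omega$ is the problem of finding a nearest normal matrix in Frobenius norm. The optimality conditions for that problem, including the form $Z=N+[N,G]$, are classical; see Gabriel \cite{Gabriel} and Ruhe \cite{Ruhe}. The resulting equation for $G$ is a matrix analogue of the equation for surfaces of constant mean curvature \cite{Wente}. Exponential tilting is the Combes--Thomas method, as used in \cite{NN,SWL}. The trace used in Section \ref{sec:3d} is the Chern--Simons magnetoelectric coupling of a finite sample \cite{MSCV}, whose relation to Chern layers on the surface is explained in \cite{OTVS}. The scaling argument in that section is Derrick's \cite{Derrick}. To our knowledge the identity \eqref{eq:cutidentity} and its use are new.

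\section{Notation and Conventions} \label{sec:notation}
Except in Section \ref{sec:3d}, $\cH$ is $L^2(\R^2;\C^m)$ or $\ell^2(\Z^2;\C^m)$. On the lattice, integrals over $x$ are sums. Inner products are linear in the second argument. We write $\|\cdot\|$ for vector and operator norms, $\|\cdot\|_p$ for Schatten norms, and $\la Y,Y'\ra=\tr(Y^*Y')$. For the values of a kernel, $|\cdot|$ is the Frobenius norm. The position operators are $X_1,X_2$, and $\zeta=X_1+iX_2$. We identify $\R^2$ with $\C$. Unless stated otherwise, $C$ denotes constants depending only on $K$ and $\gamma$.

Let $\{w_a\}_{a\in I}$ be an orthonormal family with finite spreads. We put
\[
 z_a=r(w_a)=r_{a,1}+ir_{a,2},\qquad p_{ab}=z_a-z_b,\qquad D_j=\diag(r_{a,j}),\qquad N=D_1+iD_2 .
\]
The standard basis of $\ell^2(I)$ is $\{e_a\}$, and $1_S$ is the coordinate projector of $S\subset I$. A region $B$ of the plane also stands for the set of indices $a$ with $z_a\in B$. This gives meaning to $a\in B$, $\#B$ and $1_B$. The indicator function of $B$, acting on $\cH$, is written $\chi_B$. Squares are half-open and parallel to the axes. For a disc $B$, the concentric disc with three times the radius is $3B$.

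We use two elementary bounds. First, if $Y_{ab}=0$ whenever $|p_{ab}|>r$, then
\begin{equation} \label{eq:tiling}
 \|Y\|\le 9\sup\{\|1_BY1_B\| : B\text{ a disc of radius }2r\}.
\end{equation}
Indeed, tile the plane by squares $q$ of side $r$. Then $Y$ is the sum over $e\in\{-r,0,r\}^2$ of the operators $\sum_q1_{q+e}Y1_q$, and each of these has norm $\sup_q\|1_{q+e}Y1_q\|$.

Second, for a function $f$ on the plane put $(f\circ Y)_{ab}=f(p_{ab})Y_{ab}$ and $f_R(p)=f(p/R)$. If $f(p)=\int e^{ik\cdot p}\hat f(k)\dee k$, then $f\circ Y=\int e^{ik\cdot D}Ye^{-ik\cdot D}\hat f(k)\dee k$. Hence
\begin{equation} \label{eq:multiplier}
 \|f_R\circ Y\|\le\|\hat f\|_{L^1}\|Y\|\qquad\text{for all }R>0 .
\end{equation}
Fix a smooth $\varphi:\C\to[0,1]$ which equals $1$ for $|p|\le\frac12$ and $0$ for $|p|\ge1$, and set
\[
 h(p)=(1-\varphi(p))/\bar p .
\]
Both $\hat\varphi$ and $\hat h$ are integrable. For $h$ this follows from $h(p)=\sum_{n\ge0}2^{-n}\tilde h(2^{-n}p)$, where $\tilde h(p)=(\varphi(p/2)-\varphi(p))/\bar p$ is smooth and compactly supported.

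\section{Precise Statement of Main Theorem} \label{sec:precise}

\begin{definition}[Localized projector] \label{def:P}
An orthogonal projector $P$ on $\cH$ is $(K,\gamma)$-localized if it has a kernel with $|P(x,x')|\le Ke^{-\gamma|x-x'|}$ almost everywhere.
\end{definition}

Fermi projectors of gapped magnetic Schr\"odinger operators, and of gapped lattice Hamiltonians with exponentially decaying hopping, have this property; see \cite[Sections 4 and 9]{SWL}. The Hamiltonian plays no further role. Schur's test and direct integration give
\begin{equation} \label{eq:P}
 \|[X_j,P]\|+\|[X_j,[X_j,P]]\|\le C,\qquad \|\chi_BP\|_2^2\le C\rho^2
\end{equation}
for every disc $B$ of radius $\rho\ge1$. In particular $P$ preserves the domain of $X_j$. If $P$ has finite rank, it follows that all unit vectors of $\range(P)$ have finite spread.

\begin{definition}[Stable basis] \label{def:stable}
Let $\{w_a\}_{a\in I}$ be an orthonormal basis of $\range(P)$ with $\sup_a\Omega(w_a)<\infty$. For a finite set $S\subset I$ and a Hermitian matrix $\xi$ supported in $S\times S$, put
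\[
 \Omega_\xi(t)=\sum_{a\in S}\Omega\Big(\sum_{b\in S}(e^{it\xi})_{ba}\,w_b\Big).
\]
The basis is \emph{stable} if $\Omega_\xi'(0)=0$ and $\Omega_\xi''(0)\ge0$ for all such $\xi$. If all $w_a$ are real, we require this only for purely imaginary $\xi$. The matrices $\xi$ for which it is required are called \emph{allowed}.
\end{definition}

From now until the end of Section \ref{sec:exp}, we fix a $(K,\gamma)$-localized $P$ and a stable basis. Set
\[
 Z_{ab}=\la w_a,\zeta w_b\ra,\qquad \Phi=Z-N,\qquad \sigma_a^2=\sum_b|\Phi_{ba}|^2,\qquad \sigma=\sup_a\sigma_a .
\]
We have $\sigma_a=\|P(\zeta-z_a)w_a\|$ and $(1-P)(\zeta-z_a)w_a=[\zeta,P]w_a$. Therefore
\begin{equation} \label{eq:spread}
 \sigma_a^2\le\Omega(w_a)\le\sigma_a^2+C .
\end{equation}
The rows and columns of $Z$ are square summable, so the matrix $F=ZZ^*-Z^*Z$ is defined. Since $\zeta$ is normal,
\[
 F_{ab}=\la\zeta w_a,(1-P)\zeta w_b\ra-\la\zeta^*w_a,(1-P)\zeta^*w_b\ra .
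\]
Thus $F$ is Hermitian, and by \eqref{eq:P}
\begin{equation} \label{eq:F}
 \|F\|\le C .
\end{equation}
For finitely supported Hermitian $\xi$ define
\[
 Q(\xi)=\re\la[N,\xi],[Z,\xi]\ra .
\]
If $\xi$ is supported in $S\times S$, then $Q(\xi)$ involves only $1_SZ1_S$.

The first lemma records what stability says about $Z$.

\begin{lemma} \label{lem:EL}
We have $Q(\xi)\ge0$ for all allowed $\xi$. There is a Hermitian matrix $G$, purely imaginary if the basis is real, such that
\[
 \Phi_{ab}=p_{ab}G_{ab},\qquad |G_{ab}|\le\tfrac12 .
\]
In particular $|\Phi_{ab}|=|\Phi_{ba}|$. Moreover,
\begin{equation} \label{eq:G}
 2\bar p_{ab}\Phi_{ab}+F_{ab}=[\Phi,\Phi^*]_{ab}=2i\sum_c\alpha_{abc}\,G_{ac}G_{cb},\qquad \alpha_{abc}=\im(p_{ac}\bar p_{bc}).
\end{equation}
\end{lemma}

Here $|\alpha_{abc}|$ is twice the area of the triangle $z_az_bz_c$, so it is at most the product of any two side lengths.

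The second lemma is the heart of the proof.

\begin{lemma}[Cut inequality] \label{lem:cut}
Let a finite set $S\subset I$ be partitioned into cells $q$, and let $q(a)$ be the cell containing $a$. For $q\ne q'$ put $G^{qq'}=1_qG1_{q'}+1_{q'}G1_q$. Then $Q(G^{qq'})\ge0$, and
\begin{equation} \label{eq:cut}
 \sum_{\{q,q'\}}Q(G^{qq'})\le2\sum_{a\in S}\ \sum_{b\in I\setminus q(a)}|G_{ab}|\,|F_{ab}| ,
\end{equation}
where the sum on the left is over unordered pairs of distinct cells.
\end{lemma}

From it we derive first a qualitative and then a uniform bound on $\Phi$.

\begin{lemma} \label{lem:bounded}
$\Phi$ is a bounded operator on $\ell^2(I)$.
\end{lemma}

\begin{lemma} \label{lem:uniform}
$\|\Phi\|\le C$.
\end{lemma}

Lemma \ref{lem:bounded} is obvious for finite systems. The last lemma uses only the first variation and Lemma \ref{lem:uniform}.

\begin{lemma} \label{lem:exp}
There is $\theta_0>0$, depending only on $K$ and $\gamma$, such that $\|e^{\pm\theta_0(X_k-r_{a,k})}w_a\|\le2$ for all $a\in I$ and $k=1,2$.
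\end{lemma}

Since $e^{\theta_0|p|}\le\sum_{k,\pm}e^{\pm2\theta_0p_k}$, Theorem \ref{th:main} follows with $\gamma'=\theta_0$.

\section{Proof of the optimality conditions (Lemma \ref{lem:EL})} \label{sec:EL}
Let $\xi$ be supported in $S\times S$. Under the rotation, $\sum_{a\in S}\int|x|^2|w_a|^2\dee x$ does not change, and the centers become the diagonal entries of
\[
 e^{-it\xi}Ze^{it\xi}=Z+it[Z,\xi]-\tfrac{t^2}2[[Z,\xi],\xi]+O(t^3).
\]
So $\Omega_\xi(t)$ is a constant minus the sum of the squared moduli of these entries. By cyclicity of the trace,
\begin{equation} \label{eq:variations}
 \Omega_\xi'(0)=2\im\tr([N^*,Z]\xi),\qquad \Omega_\xi''(0)=2Q(\xi)-2\sum_a|[Z,\xi]_{aa}|^2 .
\end{equation}
In particular $Q(\xi)\ge0$ for allowed $\xi$.

The first formula shows that the matrix $[N^*,Z]=(\bar p_{ab}\Phi_{ab})$ is Hermitian. This holds for a real basis as well. In that case $Z$ is symmetric, so $[N^*,Z]$ is antisymmetric. The Hermitian matrix $\frac1{2i}([N^*,Z]-[N^*,Z]^*)$ is then purely imaginary, and its finite sections are allowed choices of $\xi$.

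Next take $\xi=\eta\,e_ae_b^*+\bar\eta\,e_be_a^*$ with $a\ne b$ and $|\eta|=1$, where $\eta=\pm i$ in the real case. Then $Q(\xi)=2|p_{ab}|^2$, and the second formula in \eqref{eq:variations} gives
\begin{equation} \label{eq:pair}
 |\bar\eta\,\Phi_{ab}-\eta\,\Phi_{ba}|\le|p_{ab}| .
\end{equation}
If $p_{ab}=0$, this forces $\Phi_{ab}=\Phi_{ba}=0$. We set $G_{ab}=0$ when $p_{ab}=0$, and $G_{ab}=\Phi_{ab}/p_{ab}$ otherwise. Since $|p_{ab}|^2G_{ab}=[N^*,Z]_{ab}$, the matrix $G$ is Hermitian. In the real case it is also antisymmetric, hence purely imaginary. Now \eqref{eq:pair} reads $|2\re(\bar\eta G_{ab})|\le1$, which gives $|G_{ab}|\le\frac12$ in both cases.

Finally, $F=[\Phi,N^*]+[N,\Phi^*]+[\Phi,\Phi^*]$ entry by entry. Each of the first two terms has entries $-|p_{ab}|^2G_{ab}=-\bar p_{ab}\Phi_{ab}$. The third has entries $\sum_c(p_{ac}\bar p_{bc}-\bar p_{ac}p_{bc})G_{ac}G_{cb}$. This is \eqref{eq:G}. \qed

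\section{Proof of the cut inequality (Lemma \ref{lem:cut})} \label{sec:cut}

\subsection{Counting centers}
We first show that centers can crowd together only if the spreads are large. This does not use stability; compare \cite[Lemma 2.1]{LS2}.

\begin{lemma} \label{lem:count}
For every disc $B$ of radius $\rho\ge1$,
\[
 \#B\le C(\rho^2+\sigma^2)\qquad\text{and}\qquad \#B\le C\rho^2+C\Big(\sum_{a\in B}\sigma_a^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $S$ consist of $n\ge1$ indices in $B$, and put $t^2=1+n^{-1}\sum_{a\in S}\Omega(w_a)$. Let $B'$ be the concentric disc of radius $\rho+2t$. By Chebyshev's inequality,
\[
 \tfrac34n\le\sum_{a\in S}\|\chi_{B'}w_a\|^2\le\|\chi_{B'}P\|_2^2 .
\]
With \eqref{eq:P} and \eqref{eq:spread} this gives $n\le C\rho^2+Cn^{-1}\sum_{a\in S}\sigma_a^2$. Both claims follow.
\end{proof}

\subsection{The cut identity}
Each $G^{qq'}$ is allowed, so $Q(G^{qq'})\ge0$. Write $Y_{qq'}=1_qY1_{q'}$ for the blocks of a matrix $Y$. The only non-zero blocks of $[N,G^{qq'}]$ are $\Phi_{qq'}$ and $\Phi_{q'q}$. Therefore
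\begin{equation} \label{eq:block}
 Q(G^{qq'})=\re\la\Phi_{qq'},\,Z_{qq}G_{qq'}-G_{qq'}Z_{q'q'}\ra+(q\leftrightarrow q').
\end{equation}

Suppose first that $I$ is finite. If $I\setminus S$ is not empty, add it to the partition as one more cell. Put
\[
 Z_0=\sum_qZ_{qq},\qquad \xi=\sum_{\{q,q'\}}G^{qq'},\qquad E=Z-Z_0=[N,\xi],\qquad Z_1=\tfrac12(Z+Z_0).
\]
Expanding the products gives
\[
 F-[Z_0,Z_0^*]=[Z_1,E^*]+[Z_1,E^*]^* .
\]
Multiply by $\xi$ and take the trace. The matrix $[Z_0,Z_0^*]$ is block diagonal and $\xi$ has zero diagonal blocks, so that term drops out. Also $\tr(\xi[Z_1,E^*])=-\la E,[Z_1,\xi]\ra$. Hence
\[
 -\tr(\xi F)=2\re\la E,[Z_1,\xi]\ra=Q(\xi)+\re\la E,[Z_0,\xi]\ra .
\]
The $(q,q')$ block of $[Z_0,\xi]$ is $Z_{qq}G_{qq'}-G_{qq'}Z_{q'q'}$. By \eqref{eq:block}, the last term equals $\sum_{\{q,q'\}}Q(G^{qq'})$. This proves \eqref{eq:cutidentity}.

We now discard $Q(\xi)$ and the terms involving the added cell, all of which are non-negative. Every non-zero entry $\xi_{ab}$ joins two different cells, so at least one of $a,b$ lies in $S$. Thus $|\tr(\xi F)|$ is at most the right side of \eqref{eq:cut}.

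Suppose next that $I$ is infinite. The set $I_R=\{a:|z_a|\le R\}$ has $O(R^2)$ elements by Lemma \ref{lem:count}, and contains $S$ for large $R$. The argument above applies to $Z^R=1_{I_R}Z1_{I_R}$. It gives \eqref{eq:cut} with $I_R$ in place of $I$ and $F^R=[Z^R,(Z^R)^*]$ in place of $F$. The matrix $F^R$ satisfies \eqref{eq:G} with $c$ restricted to $I_R$. Using $|\alpha_{abc}|\le|p_{ab}||p_{cb}|$ and the Cauchy--Schwarz inequality, we find for each $a\in S$
\begin{align*}
 \sum_{b\in I_R}|G_{ab}|\,|F_{ab}-F^R_{ab}|
 &\le2\sum_{b\in I_R}|\Phi_{ab}|\sum_{c\notin I_R}|\Phi_{cb}|\,|G_{ac}|\\
 &\le\frac{2\sigma^2(\#I_R)^{1/2}}{R-|z_a|}\Big(\sum_{c\notin I_R}|\Phi_{ac}|^2\Big)^{1/2}.
\end{align*}
This tends to zero as $R\to\infty$, which proves Lemma \ref{lem:cut}. \qed

\subsection{Two choices of cells}
Let $g_a^2=\sum_b|G_{ab}|^2$, and let $\nu_a$ be the number of $b$ with $|p_{ab}|\le1$. By Lemma \ref{lem:EL},
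\begin{equation} \label{eq:ga}
 g_a^2\le\nu_a+\sigma_a^2 .
\end{equation}

\begin{lemma} \label{lem:cells}
For every finite $S\subset I$,
\begin{equation} \label{eq:single}
 \|1_S\Phi1_S\|_2^2\le C\sum_{a\in S}g_a .
\end{equation}
Suppose further that $0<s\le\beta$, and that $\|1_q\Phi1_q\|\le\beta$ for every square $q$ of side $s$. Then for every disc $B$ of radius at least $s$,
\begin{equation} \label{eq:grid}
 \sum_{\substack{a,b\in B\\ |p_{ab}|\ge7\beta}}|\Phi_{ab}|^2\le\frac Cs\sum_{a\in3B}\sigma_a .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:single}, partition $S$ into single indices. By \eqref{eq:block}, the pair $\{a,b\}$ contributes $|\Phi_{ab}|^2+|\Phi_{ba}|^2$ to the left side of \eqref{eq:cut}. The right side is at most $2\|F\|\sum_{a\in S}g_a$.

For \eqref{eq:grid}, take any translate of the grid of squares of side $s$. Use as cells the squares which meet $B$. They are contained in $3B$. If $a,b\in B$ and $|p_{ab}|\ge7\beta$, then their squares $q,q'$ are at distance at least $7\beta-2\sqrt2s\ge4\beta$. For two such squares, $\|G_{qq'}\|_2\le\|\Phi_{qq'}\|_2/(4\beta)$. Since
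\[
 Z_{qq}G_{qq'}-G_{qq'}Z_{q'q'}=\Phi_{qq'}+\Phi_{qq}G_{qq'}-G_{qq'}\Phi_{q'q'},
\]
formula \eqref{eq:block} gives $Q(G^{qq'})\ge\frac12(\|\Phi_{qq'}\|_2^2+\|\Phi_{q'q}\|_2^2)$. All other pairs of cells contribute non-negatively to \eqref{eq:cut}. So the left side of \eqref{eq:grid} is at most
\[
 4\sum_{a\in3B}\sum_{b\in I}|G_{ab}|\,|F_{ab}|\;\mathbf 1\{z_a\text{ and }z_b\text{ lie in different squares}\}.
\]
Now average over the translate of the grid. The indicator has mean at most $2|p_{ab}|/s$. To finish, note that $\sum_b|p_{ab}||G_{ab}||F_{ab}|\le\sigma_a\|F\|$.
\end{proof}

\section{Proof that $\Phi$ is uniformly bounded (Lemma \ref{lem:uniform})} \label{sec:uniform}
Let $\ell=\|\Phi\|$, which is finite by Lemma \ref{lem:bounded}. We may assume $\ell\ge1$. Since $\sigma\le\ell$, Lemma \ref{lem:count} shows that a disc of radius $3\ell$ contains at most $C\ell^2$ centers. In operator form, \eqref{eq:G} reads
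\begin{equation} \label{eq:dbar}
 2[N^*,\Phi]=[\Phi,\Phi^*]-F .
\end{equation}

\subsection{The average spread at scale $\ell$ is bounded}
Let $M$ be the supremum of $\sum_{a\in B}\sigma_a^2$ over discs $B$ of radius $\ell$. It is finite, and we claim that $M\le C\ell^2$.

Apply \eqref{eq:dbar} to $e_a$. Since $\|\Phi e_a\|=\|\Phi^*e_a\|=\sigma_a$, we get $\sum_b|p_{ab}|^2|\Phi_{ba}|^2\le(\ell\sigma_a+C)^2$. The entries with $|p_{ab}|>2\ell$ therefore contribute at most $\frac12\sigma_a^2+C$ to $\sigma_a^2$. Summing over a disc $B$ of radius $\ell$, and using \eqref{eq:single} and Cauchy--Schwarz, we obtain
\begin{equation} \label{eq:M1}
 \sum_{a\in B}\sigma_a^2\le2\|1_{3B}\Phi1_{3B}\|_2^2+C\ell^2\le C\ell\Big(\sum_{a\in3B}g_a^2\Big)^{1/2}+C\ell^2 .
\end{equation}

For a unit square $q$, Lemma \ref{lem:count} gives $(\#q)^2\le C+C\sum_{a\in B_q}\sigma_a^2$, where $B_q$ is the concentric unit disc. Two centers at distance at most $1$ lie in equal or adjacent squares of the unit grid. Hence $\sum_{a\in3B}\nu_a\le9\sum_q(\#q)^2$, where $q$ runs over the squares of that grid within distance $1$ of $3B$. The corresponding discs $B_q$ have bounded overlap and are covered by a bounded number of discs of radius $\ell$. Together with \eqref{eq:ga} this gives
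\begin{equation} \label{eq:M2}
 \sum_{a\in3B}g_a^2\le C(\ell^2+M).
\end{equation}

By \eqref{eq:M1} and \eqref{eq:M2}, $M\le C\ell(\ell^2+M)^{1/2}$, and so $M\le C\ell^2$. Covering a larger disc by discs of radius $\ell$, we conclude that
\begin{equation} \label{eq:average}
 \sum_{a\in B}(1+\sigma_a^2+g_a^2)\le CR^2\qquad\text{for every disc $B$ of radius }R\ge\ell .
\end{equation}

\subsection{Short distances}
Let $B$ have radius $\rho$, with $\ell^{1/2}\le\rho\le\ell$. By Lemma \ref{lem:count} and \eqref{eq:average}, $\#B\le C(\rho^2+\ell)\le C\rho^2$. Then \eqref{eq:single}, Cauchy--Schwarz and \eqref{eq:average} give
\begin{equation} \label{eq:short}
 \|1_B\Phi1_B\|_2^2\le C\rho\,\ell .
\end{equation}
In particular, the hypothesis of \eqref{eq:grid} holds with
\[
 s=\ell^{1/2},\qquad \beta=C_1\ell^{3/4},
\]
for a constant $C_1\ge1$. We may assume $14\beta\le\ell$, since otherwise $\ell\le(14C_1)^4$ and we are done.

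Let $\Phi^{\mathrm{near}}$ consist of the entries of $\Phi$ with $|p_{ab}|<7\beta$. Deleting entries does not increase the Hilbert--Schmidt norm. So \eqref{eq:tiling}, and \eqref{eq:short} with $\rho=14\beta$, yield
\begin{equation} \label{eq:near}
 \|\Phi^{\mathrm{near}}\|\le C(\beta\ell)^{1/2}\le C\ell^{7/8}.
\end{equation}

\subsection{Intermediate and long distances}
Put $R=\ell^{9/8}$, and let $B$ be any disc of radius $2R$. By \eqref{eq:grid} and \eqref{eq:average},
\[
 \|1_B(\Phi-\Phi^{\mathrm{near}})1_B\|_2\le CR\,s^{-1/2}=C\ell^{7/8}.
\]
With \eqref{eq:near} this gives $\|1_B\Phi1_B\|\le C\ell^{7/8}$.

By the definition of $h$,
\[
 \Phi=\varphi_R\circ\Phi+R^{-1}\,h_R\circ[N^*,\Phi].
\]
The first term has norm at most $C\ell^{7/8}$, by \eqref{eq:tiling}, \eqref{eq:multiplier} and the bound just proved. The second has norm at most $C\ell^2/R=C\ell^{7/8}$, by \eqref{eq:multiplier} and \eqref{eq:dbar}. Thus $\ell\le C\ell^{7/8}$, and $\ell\le C$. \qed

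\section{Stable bases are exponentially localized (Lemma \ref{lem:exp})} \label{sec:exp}
Let $W:\ell^2(I)\to\cH$ be the isometry with $We_a=w_a$. For a bounded operator $V:\ell^2(I)\to\cH$, let $\delta_jV$ and $\Delta V$ be the operators whose $a$-th columns are
\[
 (x_j-r_{a,j})(Ve_a)(x)\qquad\text{and}\qquad|x-z_a|^2(Ve_a)(x),
\]
whenever these columns define bounded operators. Thus $\delta_jV=X_jV-VD_j$.

If $V$ and $\Delta V$ are bounded, then so is $\delta_jV$, and for every $\varepsilon>0$
\begin{equation} \label{eq:interp}
 \|\delta_jV\|\le C\big(\varepsilon^{-1/2}\|V\|+\varepsilon^{1/2}\|\Delta V\|\big).
\end{equation}
To see this, note that multiplying the $a$-th column of $V$ by $f(x-z_a)$ produces $\int e^{ik\cdot X}Ve^{-ik\cdot D}\hat f(k)\dee k$. This operator has norm at most $\|\hat f\|_{L^1}\|V\|$. Now use
\[
 p_j=p_je^{-\varepsilon|p|^2}+|p|^2\int_0^\varepsilon p_je^{-s|p|^2}\dee s ,
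\]
and the fact that the Fourier transform of $p_je^{-s|p|^2}$ has $L^1$ norm $Cs^{-1/2}$.

\subsection{The equation for $W$}
Write $\Phi=A_1+iA_2$ with $A_j$ Hermitian, so that $A_j=W^*X_jW-D_j$. By Lemma \ref{lem:EL}, $(A_1)_{ab}=i(\im p_{ab})G_{ab}$ and $(A_2)_{ab}=-i(\re p_{ab})G_{ab}$. Hence
\begin{equation} \label{eq:div}
 \sum_j(r_{a,j}-r_{b,j})(A_j)_{ab}=0 .
\end{equation}
Splitting $(X_j-r_{a,j})w_a$ with $P$ and $1-P$ gives
\begin{equation} \label{eq:T}
 T_j:=\delta_jW=WA_j+[X_j,P]W,\qquad A_j=W^*T_j .
\end{equation}
By Lemma \ref{lem:uniform} and \eqref{eq:P}, $\|T_j\|\le C_0$ with $C_0$ depending only on $K$ and $\gamma$. We claim that
\begin{equation} \label{eq:W}
 \Delta W=\sum_j\Big(T_jW^*T_j+[X_j,P]T_j+[X_j,[X_j,P]]W\Big).
\end{equation}
Let $\psi\in\cH$ have compact support. Then $W^*X_j\psi=D_jW^*\psi+T_j^*\psi$, and so
\begin{align*}
 \sum_j\la(X_j-r_{a,j})\psi,WA_je_a\ra
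 &=\sum_j\la(D_j-r_{a,j})W^*\psi,A_je_a\ra\\
 &\qquad+\sum_j\la\psi,T_jA_je_a\ra .
\end{align*}
The first sum on the right vanishes by \eqref{eq:div}. This accounts for the first term of \eqref{eq:W}. The other two terms are $\delta_j([X_j,P]W)$.

\subsection{Exponential tilting}
Fix $k\in\{1,2\}$, $y\in\R$ and $R\ge1$. The function $f(x)=R\sin((x_k-y)/R)$ is bounded and $1$-Lipschitz. For real $t$ put
\[
 V_t=e^{tf(X)}Ve^{-tf(D)} .
\]
This depends smoothly on $t$ in operator norm, and tilting commutes with $\delta_j$ and $\Delta$. We have
\[
 e^{\pm iX_k/R}V-Ve^{\pm iD_k/R}=\pm\frac iR\int_0^1e^{\pm isX_k/R}(\delta_kV)e^{\pm i(1-s)D_k/R}\dee s .
\]
It follows that $\|\partial_tW_t\|=\|f(X)W_t-W_tf(D)\|\le\|(T_k)_t\|$.

The function
\[
 \mu(\theta)=\max_{|t|\le\theta}\max_j\|(T_j)_t\|
\]
is continuous, and $\mu(0)\le C_0$. Suppose that $0<\theta\le\theta_1:=\min\{\gamma/2,(C_0+1)^{-1}\}$ and that $\mu(\theta)\le C_0+1$. For $|t|\le\theta$ we then have
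\begin{equation} \label{eq:Wt}
 \|W_t-W\|\le(C_0+1)\theta\le1 .
\end{equation}
Now tilt \eqref{eq:W}. Its first term becomes $(T_j)_t(W_{-t})^*(T_j)_t$. The commutators of $P$, conjugated by $e^{tf(X)}$, have norm at most $C$ by Schur's test, because $|t|\le\gamma/2$. Hence $\|\Delta W_t\|\le C$. Applying \eqref{eq:interp} to $W_t-W$ with $\varepsilon=\theta$ gives
\[
 \mu(\theta)\le C_0+C_2\,\theta^{1/2},
\]
where $C_2$ depends only on $K$ and $\gamma$.

Let $\theta_0=\min\{\theta_1,(2C_2)^{-2}\}$. For $\theta\le\theta_0$ we have shown that $\mu(\theta)\le C_0+1$ implies $\mu(\theta)\le C_0+\frac12$. By continuity $\mu(\theta_0)\le C_0+1$, and \eqref{eq:Wt} gives $\|W_{\pm\theta_0}\|\le2$.

Finally choose $y=r_{a,k}$, so that $f(z_a)=0$. Then $\|e^{\pm\theta_0f(X)}w_a\|\le2$. Letting $R\to\infty$ and using Fatou's lemma proves Lemma \ref{lem:exp}. \qed

\section{Failure in three dimensions (Theorem \ref{th:3d})} \label{sec:3d}
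In this section $\Lambda_L=\{1,\dots,L\}^3$, and constants do not depend on $L$. For a projector $P$ on a finite lattice put
\[
 \Theta(P)=\tr\big(PX_1P\,[PX_2P,PX_3P]\big).
\]
We first bound $\Theta$ by the second and fourth moments of an arbitrary basis. We then construct $P_L$ for which $\Theta$ is of order $L^3$ while the minimal spread is $o(L^3)$.

\subsection{A lower bound on moments}
Let $W$ be an isometry from $\C^n$ onto $\range(P)$, and let $D_1,D_2,D_3$ be any real diagonal matrices. Put $\delta_jV=X_jV-VD_j$, $T_j=\delta_jW$ and $A_j=W^*T_j$, so that $W^*X_jW=D_j+A_j$. The form $\tr(Y_1[Y_2,Y_3])$ is totally antisymmetric, and vanishes when two of its arguments commute. Hence
\begin{equation} \label{eq:CS}
 \Theta(P)=\tr(A_1[A_2,A_3])+\sum_{\mathrm{cyc}}\tr(A_1[D_2,A_3]),
\end{equation}
where the sum is over cyclic permutations of $(1,2,3)$.

\begin{lemma} \label{lem:CS}
Let $\{w_a\}$ be any orthonormal basis of $\range(P)$. Let $\Omega$ be its total spread, and put $\Omega_4=\sum_a\sum_x|x-r(w_a)|^4|w_a(x)|^2$. Then
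\[
 |\Theta(P)|\le18\,\Omega^{1/2}\,\Omega_4^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $We_a=w_a$, and let the $D_j$ list the centers. Then $\|A_j\|_2\le\Omega^{1/2}$ and $\|\delta_k\delta_jW\|_2\le\Omega_4^{1/2}$.

We use the integration by parts behind the Gagliardo--Nirenberg inequality. Write $T=T_j$ and $T'=\delta_jT_j$. By the Leibniz rule,
\[
 0=\tr[D_j,W^*TT^*T]=-\|T\|_4^4+\tr\big(W^*(T'T^*T-TT'^*T+TT^*T')\big).
\]
H\"older's inequality gives $\|T\|_4^4\le3\|T'\|_2\|T\|_4^2$, and so $\|T_j\|_4^2\le3\Omega_4^{1/2}$.

It follows that $\|[A_2,A_3]\|_2\le6\Omega_4^{1/2}$. Also $[D_k,A_j]=-T_k^*T_j+W^*\delta_k\delta_jW$ has Hilbert--Schmidt norm at most $4\Omega_4^{1/2}$. Now apply Cauchy--Schwarz to each of the four terms of \eqref{eq:CS}.
\end{proof}

\subsection{Finite sections}
For a smooth matrix-valued function $g$ on $\T^3=(\R/2\pi\Z)^3$, let $\mathrm{Op}(g)$ be the operator on $\Z^3$ with kernel $(2\pi)^{-3}\int e^{ik\cdot(x-x')}g(k)\dee k$. Let $g_L$ be its compression to $\Lambda_L$.

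We say that a sequence $Y_L$ of operators on $\Lambda_L$, with matrix-valued kernels, \emph{has symbol} $g$ if the following two conditions hold.
\begin{enumerate}
\item For every $n$, $|Y_L(x,x')|\le C_n(1+|x-x'|)^{-n}$. Equivalently, $Y_L$ and each of its iterated commutators with the $X_j$ are bounded uniformly in $L$.
\item Whenever the distance from $x_L\in\Lambda_L$ to $\Z^3\setminus\Lambda_L$ tends to infinity, the translate of $Y_L$ by $-x_L$ converges entrywise to $\mathrm{Op}(g)$.
\end{enumerate}
By (1), the convergence in (2) is strong. Clearly $g_L$ has symbol $g$.

Symbols are compatible with sums, adjoints and products. They are also compatible with exponentials, as one sees from the power series and the Leibniz rule. If $Y_L$ has symbol $g$, then $[X_j,Y_L]$ has symbol $i\partial_jg$. Finally, all but $o(L^3)$ sites are at distance at least $\sqrt L$ from the boundary, so
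\begin{equation} \label{eq:szego}
 L^{-3}\tr Y_L\longrightarrow(2\pi)^{-3}\int_{\T^3}\tr g(k)\dee k .
\end{equation}

\subsection{Construction of $P_L$}
Identify $SU(2)$ with the unit sphere in $\R^4$. Let $u(k)\in SU(2)$ be the normalization of the nowhere vanishing vector
\[
 (2-\cos k_1-\cos k_2-\cos k_3,\ \sin k_1,\ \sin k_2,\ \sin k_3).
\]
The map $u$ is real analytic. The point $(-1,0,0,0)$ is a regular value whose only preimage is $k=0$, so $u$ has degree $\pm1$. Put
\[
 \Sigma(k)=\begin{pmatrix}0&u(k)\\u(k)^*&0\end{pmatrix},\qquad W_L=e^{i\pi\Sigma_L/2}J,\qquad P_L=W_LW_L^*,
\]
where $J$ embeds $\ell^2(\Lambda_L;\C^2)$ as the last two components of $\ell^2(\Lambda_L;\C^4)$. Since $\Sigma(k)^2=1$, we have $e^{i\pi\Sigma/2}=i\Sigma$. So the isometry $W_L$ has symbol $\binom{iu}{0}$.

The kernel of $\mathrm{Op}(\Sigma)$ decays exponentially. Thus there is $\gamma>0$ such that $\|e^{t\cdot X}\Sigma_Le^{-t\cdot X}\|\le C$ for all $t\in\R^3$ with $|t|\le\gamma$. The same kind of bound then holds for $e^{\pm i\pi\Sigma_L/2}$, $W_L$ and $P_L$. Choosing $t$ parallel to $x-x'$ shows that the kernels of $W_L$ and $P_L$ are bounded by $Ke^{-\gamma|x-x'|}$. The columns of $W_L$ form the basis required in part (1) of the theorem.

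We remark that $P_L$ is the Fermi projector of the gapped, exponentially local Hamiltonian $1-2P_L$. The unitaries $e^{is\Sigma_L}$, $0\le s\le\pi/2$, connect it to an atomic insulator. Its symbol is the constant $\diag(1,1,0,0)$, so it differs from an atomic insulator only through its surface.

\subsection{$\Theta(P_L)$ is of order $L^3$}
Apply \eqref{eq:CS} to $W_L$, with $D_j$ the position operators of $\ell^2(\Lambda_L;\C^2)$. Put $\omega_j=u^*\partial_ju$. Then $A_j$ has symbol $i\omega_j$, and $[D_k,A_j]$ has symbol $-\partial_k\omega_j$.

Integration by parts and the identity $\partial_2\omega_3-\partial_3\omega_2=-[\omega_2,\omega_3]$ give
\[
 \sum_{\mathrm{cyc}}\int\tr(\omega_1\partial_2\omega_3)=\frac12\sum_{\mathrm{cyc}}\int\tr\big(\omega_1(\partial_2\omega_3-\partial_3\omega_2)\big)=-\frac32\int\tr(\omega_1[\omega_2,\omega_3]).
\]
Up to the choice of orientation, the degree of $u$ is $(8\pi^2)^{-1}\int\tr(\omega_1[\omega_2,\omega_3])$. Therefore, by \eqref{eq:szego},
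\begin{equation} \label{eq:theta}
 L^{-3}\,|\Theta(P_L)|\longrightarrow\frac1{2(2\pi)^3}\Big|\int_{\T^3}\tr(\omega_1[\omega_2,\omega_3])\dee k\Big|=\frac1{2\pi}.
\end{equation}

\subsection{The minimal spread is $o(L^3)$}
Fix $\varepsilon>0$. Take a smooth map from $\T^3$ to $SU(2)$ which has the same degree as $u$ and equals $1$ outside a ball. Shrinking the ball by a factor $\rho$ multiplies the Dirichlet energy by $\rho$. So there is a smooth $v:\T^3\to SU(2)$ with the same degree as $u$ and $(2\pi)^{-3}\sum_j\int|\partial_jv|^2\dee k\le\varepsilon$.

By Hopf's degree theorem $v$ is homotopic to $u$, so $u^*v$ is smoothly homotopic to $1$. Subdividing the homotopy writes $u^*v$ as a finite product of maps close to $1$. Hence
\[
 u^*v=e^{ig^{(1)}}\cdots e^{ig^{(n)}}
\]
with smooth Hermitian $g^{(1)},\dots,g^{(n)}$. The operator $W_L'=W_L\,e^{ig^{(1)}_L}\cdots e^{ig^{(n)}_L}$ is an isometry onto $\range(P_L)$, with symbol $\binom{iv}{0}$.

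The spread of a function is at most its second moment about any point. So the columns of $W_L'$ have total spread at most $\sum_j\|[X_j,W_L']\|_2^2$. By \eqref{eq:szego} this is at most $(\varepsilon+o(1))L^3$. As $\varepsilon$ was arbitrary, the minimal spread is $o(L^3)$.

For global minimizers, Lemma \ref{lem:CS} and \eqref{eq:theta} now give
\[
 \frac{\Omega_4}{L^3}\ge\frac{(L^{-3}|\Theta(P_L)|)^2}{18^2\,L^{-3}\,\Omega}\longrightarrow\infty .
\]
This proves Theorem \ref{th:3d}. \qed

\appendix

\section{Proof that $\Phi$ is bounded for infinite systems (Lemma \ref{lem:bounded})} \label{app:bounded}
We use only Sections \ref{sec:notation}--\ref{sec:cut}. In this appendix constants may also depend on $\sigma$, and $r$ and $\rho$ run over $1,2,4,\dots$.

By Lemma \ref{lem:count} and \eqref{eq:ga}, we have $g_a\le C$, and a disc $B$ of radius $R\ge1$ contains at most $CR^2$ centers. So \eqref{eq:single} gives $\|1_B\Phi1_B\|_2\le CR$. Consequently \eqref{eq:grid} applies for every $s\ge1$, with $\beta=C_1s$. Taking $7\beta=r$, we obtain
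\[
 \sum_{a,b\in B,\ |p_{ab}|\ge r}|\Phi_{ab}|^2\le Cr\qquad\text{for every disc $B$ of radius }4r .
\]
For $r<7C_1$ this follows directly from \eqref{eq:single}. By \eqref{eq:tiling}, the matrix with entries $|\Phi_{ab}|\,\mathbf 1\{r\le|p_{ab}|<2r\}$ has norm at most $Cr^{1/2}$. Likewise the matrix with entries $|\Phi_{ab}|\,\mathbf 1\{|p_{ab}|<1\}$ has norm at most $C$. Summing over $r$, we find that
\begin{equation} \label{eq:Y}
 Y^\rho_{ac}=\frac{|\Phi_{ac}|}{\max\{\rho,|p_{ac}|\}}\qquad\text{satisfies}\qquad\|Y^\rho\|\le C\rho^{-1/2}.
\end{equation}

For $|p_{ab}|\ge1$ define $\Psi_{ab}$ by
\[
 \Phi_{ab}=-\frac{F_{ab}}{2\bar p_{ab}}+\Psi_{ab},
\]
and put $\Psi_{ab}=0$ otherwise. In \eqref{eq:G} use the bound $|\alpha_{abc}|\le|p_{cb}|\min\{|p_{ac}|,|p_{ab}|\}$. This gives
\begin{equation} \label{eq:Psi}
 |\Psi_{ab}|\le\sum_cY^\rho_{ac}\,|\Phi_{cb}|\qquad\text{whenever }|p_{ab}|\ge\rho .
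\end{equation}
Let $t(\rho)=\sup_b\big(\sum_{a:|p_{ab}|\ge\rho}|\Phi_{ab}|^2\big)^{1/2}$, and define $t'(\rho)$ in the same way from $\Psi$. By \eqref{eq:F}, \eqref{eq:Y} and \eqref{eq:Psi},
\begin{equation} \label{eq:tails}
 t(\rho)\le C\rho^{-1}+t'(\rho),\qquad t'(\rho)\le C\rho^{-1/2}.
\end{equation}

To improve this, let $\rho\ge2$ and split the sum in \eqref{eq:Psi}. The terms with $|p_{cb}|\ge\rho/2$ contribute at most $C\rho^{-1/2}t(\rho/2)$ to $t'(\rho)$, by \eqref{eq:Y}. In the other terms $|p_{ac}|\ge\rho/2$. By Minkowski's inequality they contribute at most
\[
 \frac{t(\rho/2)}\rho\sum_{c:|p_{cb}|<\rho/2}|\Phi_{cb}|\le C\,\frac{t(\rho/2)}\rho\Big(1+\sum_{r<\rho}r\,t(r)\Big)\le C\rho^{-1/2}t(\rho/2).
\]
Here we used Cauchy--Schwarz on each annulus, and then \eqref{eq:tails}. Thus $t'(\rho)\le C\rho^{-1/2}t(\rho/2)$. Together with \eqref{eq:tails}, this gives first $t(\rho)\le C\rho^{-1}$ and then $t'(\rho)\le C\rho^{-3/2}$.

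By \eqref{eq:tiling} and the Hilbert--Schmidt bound on each disc, the matrix with entries $|\Psi_{ab}|\,\mathbf 1\{r\le|p_{ab}|<2r\}$ has norm at most $Cr\,t'(r)\le Cr^{-1/2}$. These norms are summable, so the matrix $(|\Psi_{ab}|)$ is bounded. Finally,
\[
 \Phi=\varphi_2\circ\Phi-\tfrac14\,h_2\circ F+(1-\varphi_2)\circ\Psi .
\]
The first term is bounded by \eqref{eq:tiling}, the second by \eqref{eq:multiplier}, and the third by what we have just shown. \qed

\section{Proof that steepest descent finds exponentially localized Wannier functions (Theorem \ref{th:descent})} \label{app:descent}
The function $\Omega$ is real analytic on the compact manifold $U(n)$ or $O(n)$. Let $\mathcal G(W)=\exp_W(-\tau\nabla\Omega(W))$. For small $\tau$, the differential of $\mathcal G$ is invertible everywhere, and
\[
 \Omega(\mathcal G(W))\le\Omega(W)-\tfrac\tau2|\nabla\Omega(W)|^2,\qquad \operatorname{dist}(W,\mathcal G(W))\le\tau|\nabla\Omega(W)| .
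\]

Convergence follows by a standard argument \cite{AMA}. Along an orbit $W_l$ the values $\Omega(W_l)$ decrease to a limit $\Omega_\infty$. By the \L ojasiewicz gradient inequality and compactness, there are $\eta\in(0,1)$ and $c>0$ such that $|\nabla\Omega|\ge c|\Omega-\Omega_\infty|^{1-\eta}$ near the level set $\{\Omega=\Omega_\infty\}$. For large $l$, concavity of $s\mapsto s^\eta$ then gives
\[
 (\Omega(W_l)-\Omega_\infty)^\eta-(\Omega(W_{l+1})-\Omega_\infty)^\eta\ge\tfrac12c\eta\operatorname{dist}(W_l,W_{l+1}).
\]
So the orbit has finite length, and converges to a critical point.

At a critical point the differential of $\mathcal G$ is $1-\tau\operatorname{Hess}\Omega$. If the point is not stable, this differential has an eigenvalue larger than $1$. We now use \cite[Theorem 2]{Lee}: for a $C^1$ self-map of a manifold with everywhere invertible differential, the points whose orbits converge to a fixed point having an eigenvalue of modulus greater than $1$ form a null set. Hence for almost every initial basis the limit is stable, and Theorem \ref{th:main} applies to it. \qed

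\section{Proof of the variational dichotomy (Theorem \ref{th:dichotomy})} \label{app:dichotomy}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{th:main}. In finite rank, (2) always holds by compactness. It remains to deduce (2) from (1) in infinite rank.

Let $v_1,v_2,\dots$ be an exponentially localized basis. Its spreads are bounded, and $|r(v_a)-y_a|$ is bounded. By Lemma \ref{lem:count}, each unit square contains boundedly many of the points $y_a$. From $v_a=Pv_a$ and Cauchy--Schwarz we get a pointwise bound $|v_a(x)|\le C'e^{-\eta'|x-y_a|}$.

Let $P_n$ be the projector onto the span of $v_1,\dots,v_n$. Its kernel is bounded by $\sum_a|v_a(x)||v_a(x')|$. So $P_n$ is $(K',\eta'/2)$-localized, with $K'$ independent of $n$. Choose a global minimizer $\{w^n_a\}$ of the spread for each $P_n$. By Theorem \ref{th:main} and Lemma \ref{lem:count}, these bases are exponentially localized and have boundedly many centers in each unit square, uniformly in $n$.

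The functions $w^n_a$ with center in a fixed square form a precompact set for the norm $\|(1+|x|)w\|$. Indeed, their tails are uniformly small, and $\chi_Bw^n_a=\chi_BPw^n_a$ with $\chi_BP$ compact for every disc $B$. By a diagonal argument we may pass to a subsequence along which, in every square of the unit grid, the number of centers is eventually constant and the corresponding functions converge in this norm.

The limits $w_a$ form an orthonormal family in $\range(P)$ with bounded spreads. For compactly supported $\psi$, dominated convergence gives
\[
 \|P\psi\|^2=\lim_n\|P_n\psi\|^2=\lim_n\sum_a|\la w^n_a,\psi\ra|^2=\sum_a|\la w_a,\psi\ra|^2 ,
\]
so the family is complete. No fixed unitary rotation of finitely many $w^n_a$ lowers their total spread, and this inequality passes to the limit. This proves (2).

For the last sentence of the theorem we use the main theorem of \cite{Bols}. It states that a projector on $\ell^2(\Z^2;\C^m)$ with exponentially decaying kernel has an orthonormal basis with $|v_a(x)|\le Ce^{-\eta|x-y_a|}$ if and only if its Chern number vanishes. On the lattice, the existence of such a basis is equivalent to (1). \qed

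\end{document}
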